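\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\epsilon\varepsilon
\def\inv{^{-1}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\PSL{\mathsf{PSL}_2(\mathbb{Z})}
\def\pairs{\mathfrak{P}}
\def\sfa{\mathsf{a}}
\def\sfb{\mathsf{b}}

\title{Sharp asymptotics for almost malnormal and non-parabolic subgroups of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Choose uniformly at random a subgroup of the modular group whose Stallings graph has $n$ vertices. We prove that it is almost malnormal with probability $n^{-n/12+o(n)}$, and that it is non-parabolic with probability $(1+o(1))\,n^{-1/3}$. The previous bound, for both probabilities, was $\O(n^{-\alpha})$ for every $\alpha<\frac16$.

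The constant $\frac1{12}$ comes from a threshold for the existence of two cycles with the same label, which is reached when half of the vertices of the graph lie on triangles.
\end{abstract}

\section{Introduction}

A finitely generated subgroup $H$ of the modular group $\PSL$ is described by a finite graph, its \emph{Stallings graph} \cite{Stallings,KMW}, whose number of vertices is called the \emph{size} of $H$. There are $n^{n/6+o(n)}$ subgroups of size $n$ \cite{BNW21}, and one may ask which proportion of them have a given property. We answer this question for two properties. The subgroup $H$ is \emph{almost malnormal} (respectively, \emph{malnormal}) if $H\cap x\inv Hx$ is finite (respectively, trivial) whenever $x\notin H$. It is \emph{non-parabolic} if none of its elements is parabolic.

Our main results are that a uniformly random subgroup $H$ of size $n$ satisfies
$$\P(H\text{ is almost malnormal})=n^{-\frac n{12}+o(n)}\qquad\text{and}\qquad \P(H\text{ is non-parabolic})\sim n^{-\frac13}.$$
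The first estimate also holds for malnormality. It says that, on a logarithmic scale, the number of almost malnormal subgroups is the square root of the number of all subgroups.

The closest earlier work is that of Bassino, Nicaud and Weil \cite{BNW23}, who proved that both probabilities are $\O(n^{-\alpha})$ for every $\alpha<\frac16$. We know of no later improvement. They find a short cycle labeled by a power of $ab$ (where $a$ and $b$ are the generators of order 2 and 3) in a simplified graph, the silhouette, and lift it to the Stallings graph. Our two estimates show that such cycles cannot account for the rarity of almost malnormality, since they are absent with probability about $n^{-1/3}$. For subgroups of free groups, malnormality was shown to be negligible in the corresponding model by Bassino, Martino, Nicaud, Ventura and Weil \cite{BMNVW}. In contrast, subgroups generated by a fixed number of long random walks are generically almost malnormal (Maher and Sisto \cite{MaherSisto}).

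Much is known about products of random permutations of orders 2 and 3, which correspond to finite index subgroups. Gamburd \cite{Gamburd} and Chmutov and Pittel \cite{ChmutovPittel} treat the fixpoint-free case, and Puder and Zimhoni \cite{PuderZimhoni} obtain the limit law of the short cycles of any fixed word. In our setting $b$ is only a partial permutation, and the events of interest have vanishing probability. For non-parabolicity we prove an exact formula in terms of hook characters, a classical tool for counting cycles in products of permutations (see Jackson \cite{Jackson}).

Almost malnormality requires more work. The following heuristic explains the constant. There are roughly $n^{dn/6}$ Stallings graphs in which a proportion $d$ of the vertices lie on $b$-triangles. From a typical vertex of such a graph, one can read about $2^{dm}$ of the $2^m$ words $ab^{\pm1}\cdots ab^{\pm1}$ of length $2m$. Two vertices should therefore have about $2^{(2d-1)m}$ such words in common, and cycles with a common label should become unavoidable at $d=\frac12$.

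Our lower bound is a random construction just below this threshold. For the upper bound, we show that too large a family of almost malnormal subgroups would contain graphs in which some edges behave almost independently, and that such edges create two cycles with the same label. Several ideas in this argument come from elsewhere. The product graph criterion for malnormality is classical \cite{Stallings,KM}. Near-independence is obtained by the pinning argument of Montanari \cite{Montanari} and Raghavendra and Tan \cite{RT}, combined with Marton's coupling \cite{Marton}. The use of a hard-core distribution is in the spirit of the container method, see Campos and Samotij \cite{CamposSamotij}. Finally, we adapt the technique of minimal heavy paths of Conlon, Janzer and Lee \cite{CJL}, with the terminology of Jiang and Qiu \cite{JiangQiu}.

\paragraph{Organization of the paper}
Section~\ref{sec: prelim} collects what we need about Stallings graphs and their enumeration. Section~\ref{sec: separated} introduces \emph{separated graphs}, a version of almost malnormality which is preserved by deleting edges. In Section~\ref{sec: proba} we study a random walk in these graphs (Lemma~\ref{lm: walk}) and construct many of them (Proposition~\ref{prop: construction}). The main results, Theorems~\ref{thm: parabolic} and~\ref{thm: malnormal}, are stated and proved in Section~\ref{sec: main}. The most technical step is an upper bound on the number of separated graphs (Proposition~\ref{prop: upper}), whose proof closes the paper.

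\medskip

Our upper bound is a counting statement. We do not know whether a few large malnormal subgroups can have $d$ above $\frac12$ and bounded away from it, see Remark~\ref{rk: euler}.

\section{Preliminaries}\label{sec: prelim}

We write $\PSL=\langle a,b\mid a^2=b^3=1\rangle$ and $[n]=\{1,\dots,n\}$. A word on $\{a,b,b\inv\}$ is \emph{reduced} if its letters are alternately $a$ and $b^{\pm1}$. Each element of $\PSL$ is represented by a unique reduced word. A path is \emph{reduced} if its label is; crossing a $b$-edge backwards reads $b\inv$.

The Stallings graph $\Gamma(H)$ is the part of the coset graph of $H$ covered by the reduced cycles at the vertex $H$, which is its root. We use the following description \cite{BNW21,BNW23}. The map $H\mapsto\Gamma(H)$ is a bijection from the finitely generated subgroups to the isomorphism classes of finite connected rooted graphs in which
\begin{itemize}
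\item the $a$-edges form vertex-disjoint loops and undirected \emph{isolated $a$-edges};
\item the $b$-edges form vertex-disjoint loops, directed \emph{isolated $b$-edges} and directed \emph{triangles};
\item each vertex other than the root is incident to both an $a$-edge and a $b$-edge.
\end{itemize}
If the root is also incident to both, the graph and the subgroup are called \emph{cyclically reduced}. We write $\ell_2,\ell_3$ for the numbers of $a$- and $b$-loops, $k_2,k_3$ for the numbers of isolated $a$- and $b$-edges, and $t$ for the number of triangles. An \emph{$ab$-cycle} is a cycle labeled by a positive power of $ab$. The next statement is essentially in \cite[Sections 5.1 and 5.2]{BNW23}.

\begin{proposition}\label{prop: charact}
A finitely generated subgroup $H$ is non-parabolic if and only if $\Gamma(H)$ has no $ab$-cycle. It is almost malnormal if and only if no word of $\{ab,ab\inv\}^+$ labels cycles at two distinct vertices of $\Gamma(H)$. If in addition $\Gamma(H)$ has at most one loop, then $H$ is malnormal.
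\end{proposition}

\begin{proof}
An element lies in $x\inv Hx$ exactly when it fixes the coset $Hx$, and every infinite subgroup of $\PSL$ has an element of infinite order. So $H$ is malnormal (respectively, almost malnormal) if and only if no non-trivial element (respectively, no element of infinite order) fixes two cosets. Up to conjugacy, the non-trivial torsion elements are $a$ and $b^{\pm1}$, the elements of infinite order are the words of $\{ab,ab\inv\}^+$, and the parabolic elements are the non-trivial powers of $ab$. A cycle of the coset graph with one of these labels lies in $\Gamma(H)$, see \cite[Lemma 5.4]{BNW23}.
\end{proof}

Let $\pairs_n$ be the set of graphs on the vertex set $[n]$, not necessarily connected, which satisfy the first two conditions above and in which every vertex is incident to an $a$-edge and a $b$-edge. Then $|\pairs_n|=n!^2\,\sfa_n\sfb_n$, where $\sfa_n=[z^n]e^{z+z^2/2}$ and $\sfb_n=[z^n]e^{z+z^2+z^3/3}$.

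Let $F$ be a polynomial whose coefficients of $z,\dots,z^{\deg F}$ are positive. By Hayman's theorem \cite{Hayman}, the ratio $[z^{n-1}]e^{F}/[z^n]e^{F}$ is equivalent to the positive solution of $rF'(r)=n$. Writing $G_n=|\pairs_n|/n!$, we get
\begin{equation}\label{eq: ratios}
\sfa_{n-1}/\sfa_n\sim n^{\frac12},\qquad \sfb_{n-1}/\sfb_n\sim n^{\frac13},\qquad G_n/G_{n-1}\sim n^{\frac16}.
\end{equation}
The facts below follow from \eqref{eq: ratios}; see \cite{BNW21} for finer estimates of this kind.

\begin{lemma}\label{lm: model}
The following holds as $n$ tends to infinity.
\begin{enumerate}
\item[(i)] In a uniformly random element of $\pairs_n$, we have $\E(k_3)\sim n^{2/3}$ and $\E(\ell_2+\ell_3)=\O(n^{1/2})$. With probability $1-\O(1/n)$, we have $\ell_2\le2n^{1/2}$ and $\ell_3\le2n^{1/3}$.
\item[(ii)] $\sum_{1\le m\le n/2}G_mG_{n-m}=o(G_n)$. In particular, almost all elements of $\pairs_n$ are connected.
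\item[(iii)] There are $n^{n/6+o(n)}$ subgroups of size $n$, and all but a proportion $\O(n^{-1/2})$ of them are cyclically reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E(k_3)=\sfb_{n-2}/\sfb_n$, and the $j$-th factorial moments of $\ell_2$ and $\ell_3$ are $\sfa_{n-j}/\sfa_n$ and $\sfb_{n-j}/\sfb_n$. Statement (i) follows, using Markov's inequality with $j=\lceil\log^2n\rceil$.

By \eqref{eq: ratios}, for $m\le n/2$ we have
$$G_mG_{n-m}/G_n=\O\Big(1.03^m\tbinom nm^{-1/6}\Big)=\O\big(1.03^m(m/n)^{m/6}\big).$$
Since $1.03<2^{1/6}$, dominated convergence gives (ii).

Rooted Stallings graphs have no non-trivial automorphism. So each cyclically reduced subgroup of size $n$ arises in exactly $n!$ ways by rooting a connected element of $\pairs_n$. For $n\ge2$, each other subgroup arises in $n!$ ways by deleting a loop of such an element and placing the root there. Thus (iii) follows from (i), (ii) and \eqref{eq: ratios}.
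\end{proof}

\section{Separated graphs}\label{sec: separated}

A \emph{partial graph} is a finite graph without loops, whose $a$-edges form a partial matching and whose $b$-edges form vertex-disjoint triangles and isolated edges. It need not be connected. Its \emph{nodes} are its triangles, its isolated $b$-edges, and its vertices incident to no $b$-edge. An induced subgraph of a partial graph is a partial graph. In a partial graph, a path is determined by its label and its position at any one time. Moreover, if a word leads from $x$ to $y$, then so does the equivalent reduced word.

A partial graph is \emph{separated} if no word of $\{ab,ab\inv\}^+$ labels cycles at two distinct vertices. This property is preserved by deleting $a$-edges. If $H$ is almost malnormal, then deleting the loops of $\Gamma(H)$ yields a separated graph.

\subsection{Paths with the same label}

A word \emph{leads from $(x,y)$ to $(x',y')$} if it leads from $x$ to $x'$ and from $y$ to $y'$. The second part of the next lemma expresses that the graph on pairs of distinct vertices is tree-like.

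\begin{lemma}\label{lm: forest}
Let $\Gamma$ be a separated graph.
\begin{enumerate}
\item[(i)] A non-empty reduced word labels a cycle at no more than one vertex.
\item[(ii)] One can assign a word $\pi(u)$ to each ordered pair $u$ of distinct vertices so that the following holds. If a reduced word $w'w''$ leads from $u$ to $u'$, then $w'$ is a prefix of $\pi(u)$, or $(w'')\inv$ is a prefix of $\pi(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The property of labeling cycles at two distinct vertices is preserved by cyclic permutation and by reduction. These operations turn a non-empty reduced word into a single letter or a word of $\{ab,ab\inv\}^+$. Both are excluded, which proves (i).

Say that two pairs are equivalent if some word leads from one to the other, and choose a representative in each class. By (i), exactly one reduced word leads from a pair to an equivalent pair. Let $\pi(u)$ be the one leading from $u$ to its representative. Then $w'w''$ is the reduced form of $\pi(u)\pi(u')\inv$. It consists of a prefix of $\pi(u)$, at most one further letter, and a suffix of $\pi(u')\inv$. This proves (ii).
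\end{proof}

\subsection{Graphs with positive excess}

The \emph{excess} of a partial graph $\Gamma$ is
$$\psi(\Gamma)=\#\{a\text{-edges}\}-\#\{\text{nodes}\}-\tfrac1{12}\,\#\{\text{vertices}\}.$$
If $\Gamma$ has $n$ vertices, each incident to an $a$-edge and a $b$-edge, then $n=3t+2k_3$ and $\psi(\Gamma)=\frac t2-\frac n{12}$. In that case, the excess is positive exactly when more than half of the vertices lie on triangles.

\begin{lemma}\label{lm: dense}
Let $\Gamma$ be a partial graph with $n$ vertices and $\psi(\Gamma)\ge\epsilon n>0$. Then $\Gamma$ has an induced subgraph $\Gamma_0$, with $n_0$ vertices and $t_0$ triangles, such that: every vertex is incident to an $a$-edge and a $b$-edge; no reduced path crosses 7 isolated $b$-edges in a row; $t_0\ge2\epsilon n$; and $3t_0\ge(\frac12+6\epsilon)n_0$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be an induced subgraph with maximal excess. Deleting a vertex with no $a$-edge, or with no $b$-edge, would increase the excess, so there is no such vertex. Suppose that a reduced path crosses 7 isolated $b$-edges in a row. If they are distinct, deleting their vertices increases the excess by at least $-8+7+\frac{14}{12}>0$. Otherwise they lie in a connected component which is a cycle, and deleting this component increases the excess. Both cases are impossible. The two inequalities follow from $\frac{t_0}2-\frac{n_0}{12}\ge\epsilon n$.
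\end{proof}

\begin{remark}\label{rk: euler}
Let $\Gamma$ be separated and cyclically reduced. The graph on pairs of distinct vertices has $n(n-1)/2$ $a$-edges and $3(t+k_3)^2-(t+k_3)$ nodes, and contracting its nodes yields a forest. It follows that $3t/n\le3-\sqrt6+\O(1/n)$, where $3-\sqrt6\approx0.55$. We do not know whether this constant can be lowered to $\frac12$, and the proofs below avoid the question.
\end{remark}

\section{Probabilistic properties of separated graphs}\label{sec: proba}

\subsection{A random walk in a graph with positive excess}

In a graph with positive excess, the non-backtracking random walk makes more than one binary choice for every two letters $b^{\pm1}$ that it reads. We need this in the following form.

\begin{lemma}\label{lm: walk}
Fix $0<\epsilon<\frac1{12}$, $0<\gamma<\frac1{15}$ and an integer $k\ge1$. Let $\ell=\lfloor\gamma\log_2n\rfloor$ and $\Lambda=2^\ell$. If $n$ is large enough, every separated graph with $n$ vertices and excess at least $\epsilon n$ carries a random reduced path
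$$x_0\xrightarrow{\ a\ }x'_0\xrightarrow{\ w_1\ }x_1\xrightarrow{\ a\ }x'_1\xrightarrow{\ w_2\ }\cdots\xrightarrow{\ w_k\ }x_k\xrightarrow{\ a\ }x'_k$$
which visits no vertex twice, has at most $(2-6\epsilon)k\ell$ letters $b^{\pm1}$, and satisfies
$$\P(x_j=x)=\O\Big(\frac1n\Big),\qquad \P(x'_j=x)=\O\Big(\frac1n\Big),\qquad \P(x'_{j-1}=x,\ x_j=y)=\O\Big(\frac1{n\Lambda}\Big)$$
for all $j,x,y$. The implied constants depend only on $\epsilon$.
\end{lemma}

\begin{proof}
We work in the subgraph $\Gamma_0$ of Lemma~\ref{lm: dense}. A \emph{leg} starts at a vertex $x$ of a triangle, follows the unique reduced path beginning with $a$ until it reaches a vertex $\iota(x)$ of a triangle, and then reads $b$ or $b\inv$ according to a fair coin toss. A leg has length at most 14. Start at a uniformly random vertex $x_0$ of a triangle and perform successive legs. Let $x_j$ be the position after $j\ell$ legs, and stop after the $a$-edge following $x_k$.

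Since $\iota$ is an involution, the starting point of every leg is uniform among the $3t_0$ vertices of triangles. Each isolated $b$-edge is crossed by the legs issued from exactly two of these vertices. So the expected number of letters $b^{\pm1}$ in a leg is
$$\frac{n_0}{3t_0}\le\frac2{1+12\epsilon}\le2-12\epsilon.$$
By Markov's inequality, the walk has at most $(2-6\epsilon)k\ell$ such letters with probability at least $3\epsilon$.

Call a vertex \emph{bad} if a non-empty reduced word of length at most $28\ell$ labels a cycle at it. By Lemma~\ref{lm: forest}(i) there are $\O(\Lambda^{14})$ bad vertices, so the walk meets one with probability $\O(k\ell\Lambda^{14}/n)=o(1)$. From a vertex which is not bad, distinct reduced words of length at most $14\ell$ lead to distinct vertices.

Suppose that the walk avoids the bad vertices and is at the same vertex at times $i<i'$. Then $i'-i>28\ell$. Given the first $i'-14\ell$ steps, at most one continuation produces this coincidence, and it involves at least $\ell$ coin tosses. Summing over $i$ and $i'$, we see that the walk repeats a vertex with probability $o(1)+\O(k^2\ell^2/\Lambda)=o(1)$.

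Now condition the walk on having at most $(2-6\epsilon)k\ell$ letters $b^{\pm1}$, avoiding the bad vertices and repeating no vertex. This event has probability at least $2\epsilon$. Before conditioning, each value of $x_j$ or $x'_j$ had probability at most $1/(3t_0)$. If $x$ is not bad, the event $\{x'_{j-1}=x,\ x_j=y\}$ had probability at most $1/(3t_0\Lambda)$. We conclude since $t_0\ge2\epsilon n$.
\end{proof}

\subsection{A random construction of separated graphs}

We start from a random graph of excess zero, in which triangles and isolated $b$-edges alternate, and delete a small proportion of its edges. The first moment computation is organized by Euler characteristic, as is usual for random covers (see, \textit{e.g.}, \cite{PuderZimhoni}).

\begin{proposition}\label{prop: construction}
There is an absolute constant $C$ with the following property. Let $\epsilon>0$ be small enough, let $t$ be a large enough even integer, and let $L=\lceil2\epsilon\inv\log t\rceil$. There are at least $t^{(1/2-C\epsilon)t}$ pairwise non-isomorphic unrooted, connected, cyclically reduced graphs without loops and with at most $6t$ vertices, in which no reduced word of length $2L$ labels two distinct paths and $(ab)^{L+1}$ labels no path.
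\end{proposition}

\begin{proof}
Fix $t$ triangles and $3t/2$ isolated $b$-edges. Join the $3t$ vertices of the triangles to the $3t$ other vertices by a uniformly random perfect matching of $a$-edges. Contracting each node to a point gives the \emph{contracted graph}, which is the subdivision of a random cubic graph on $t$ vertices in the configuration model. Reduced paths project to non-backtracking walks in it.

A \emph{collision} is a pair of distinct paths with a common label $ab^{\eta_1}a\cdots ab^{\eta_{L-1}}a$, where $\eta_i=\pm1$. Let $g=\lfloor\frac12\log_2t\rfloor$. We delete $a$-edges in three rounds:
\begin{enumerate}
\item each $a$-edge, independently with probability $\epsilon$;
\item one $a$-edge in each remaining cycle of length at most $2g$ of the contracted graph;
\item one $a$-edge in each remaining collision.
\end{enumerate}
The cubic graph has on average $\O(2^j)$ cycles of length $j$, so the second round deletes on average $\O(\sqrt t)$ edges.

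\smallskip\noindent\emph{Counting collisions.} We show that the third round deletes on average $L^{\O(1)}$ edges. In this part of the proof, constants may depend on $\epsilon$. A collision surviving the second round projects to walks $u_0,\dots,u_L$ and $v_0,\dots,v_L$, whose union $U$ has girth greater than $2g$. Its \emph{pattern} records which of these $2L+2$ nodes are equal and which are triangles. The pattern determines $U$; say that $U$ has $V$ nodes and $E$ edges.

Cut the two walks into $\O(1)$ segments of length at most $g$. Each segment is a simple path, and two segments are disjoint or meet in a common subpath. So there are $L^{\O(1)}$ patterns, and each node is visited $\O(1)$ times. Call a node \emph{special} if it is an end of one of the walks or has degree 3 in $U$. A special node is an end of a segment or of the intersection of two segments, so there are $\O(1)$ of them. All other nodes have degree 2. As $U$ is bipartite, $V/2+\O(1)$ of its nodes are isolated $b$-edges.

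Fix a pattern. All the visits to a non-special node cross the same $b$-edge, and the pattern tells which of them do so in the same direction. So the sign $\eta_i$ at one visit determines the signs at the others. Also, $u_i\neq v_i$ if $u_i$ is not special: otherwise the two paths would cross the same $b$-edge, at the same time and with the same sign, and would be equal. Consider the equivalence relation on $\{1,\dots,L-1\}$ generated by declaring $i$ and $i'$ equivalent when $\{u_i,v_i\}$ and $\{u_{i'},v_{i'}\}$ share a non-special node. One sign determines all the signs in a class, and all but $\O(1)$ classes account for at least two non-special nodes. Therefore at most $2^{V/2+\O(1)}$ labels are possible.

Fix the label as well. To place $U$ in the graph, we choose the $b$-edge used at each non-special node. There are $3t$ choices for a triangle and $3t/2$ for an isolated edge, and the label tells how the $a$-edges are attached. A special node gives $\O(t)$ choices. The $E\le2L$ required $a$-edges are present after the first round with probability $\O((1-\epsilon)^E(3t)^{-E})$. Hence the expected number of collisions with the given pattern is
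$$\O\big(2^{V/2}\cdot(3t)^V2^{-V/2}\cdot(1-\epsilon)^E(3t)^{-E}\big)=\O\big((3t)^{V-E}(1-\epsilon)^E\big).$$
This is $\O(1)$ if $V\le E$. Otherwise, one of the at most two components of $U$ is a tree. It contains a non-backtracking walk of length $L$, so $E\ge L$, while $V-E\le2$. The bound is again $\O(1)$, as required.

\smallskip\noindent\emph{Extracting a connected graph.} From now on, constants are absolute. With probability $1-o(1)$, at most $4\epsilon t$ edges are deleted in all. By a theorem of Bollob\'as \cite{Bollobas}, there is $c>0$ such that, with probability bounded away from 0, the cubic graph is simple and every set $S$ of at most $t/2$ of its vertices has at least $c|S|$ outgoing edges. Suppose that both events occur.

After the deletions, the components with at most $t/2$ triangles contain $\O(\epsilon t)$ triangles in total. So one component has $3t-\O(\epsilon t)$ $a$-edges, and it has at most $5t/2$ nodes. In this component, repeatedly delete a vertex lacking an $a$-edge or a $b$-edge. This preserves connectedness, and the difference between the numbers of $a$-edges and of nodes. The resulting graph $\Gamma$ is cyclically reduced, so this difference is half its number of triangles. Thus $\Gamma$ has $t-\O(\epsilon t)$ triangles and $3t-\O(\epsilon t)$ $a$-edges.

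Since $\Gamma$ has no collision, no reduced word of length $2L$ labels two distinct paths. By the second round, $ab$ labels no cycle. So $(ab)^{L+1}$ labels no path, as it would contain two distinct paths labeled $(ab)^L$.

A matching which can produce a given isomorphism class is determined by the positions of the at most $5t/2$ nodes of $\Gamma$ and by $\O(\epsilon t)$ further $a$-edges. There are at most $(6t)^{5t/2}(3t)^{\O(\epsilon t)}$ such matchings. A positive proportion of the $(3t)!$ matchings can produce a suitable graph, and the proposition follows.
\end{proof}

\section{Non-parabolic and almost malnormal subgroups of $\PSL$}\label{sec: main}

We can now state our main results.

\begin{theorem}\label{thm: parabolic}
A uniformly random subgroup (respectively, cyclically reduced subgroup) of $\PSL$ of size $n$ is non-parabolic with probability $(1+o(1))\,n^{-1/3}$.
\end{theorem}

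\begin{theorem}\label{thm: malnormal}
The number of almost malnormal subgroups (respectively, cyclically reduced almost malnormal subgroups) of $\PSL$ of size $n$ is $n^{n/12+o(n)}$. Thus, in both cases, almost malnormality has probability $n^{-n/12+o(n)}$. The same estimates hold for malnormality.
\end{theorem}

The upper bound in Theorem~\ref{thm: malnormal} rests on the following statement, which is proved in Section~\ref{sec: upper}.

\begin{proposition}\label{prop: upper}
Let $0<\epsilon<\frac1{12}$ and let $n$ be large enough in terms of $\epsilon$. Fix the $b$-edges of a partial graph on $[n]$, and let $N$ be the number of nodes. Then at most $n^{N+n/12+2\epsilon n}$ sets of $a$-edges make the graph separated.
\end{proposition}

\subsection{Non-parabolic subgroups of $\PSL$}

We begin with an exact formula.

\begin{lemma}\label{lm: hooks}
Choose uniformly an element of $\pairs_n$ with prescribed parameters $k_2,k_3,\ell_2,\ell_3,t$. The probability that it has no $ab$-cycle is
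$$\frac{k_3}n\,\sum_{j=0}^{n-1}\frac{\chi_j\,d_j}{\binom{n-1}j},$$
where $\sum_j\chi_jz^j=(1+z)^{\ell_2-1}(1-z^2)^{k_2}$ and $\sum_jd_jz^j=(1+z)(1-z)^{\ell_3}(1-z^3)^t$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the adjacency matrices of the $a$-edges and the $b$-edges. We may fix $\beta$, and $\alpha$ is then uniform in a conjugacy class of $S_n$. As $\alpha\beta$ is a partial permutation matrix, $\det(I-\alpha\beta)$ is 0 if there is an $ab$-cycle and 1 otherwise. So the required probability is
$$\E\det(I-\alpha\beta)=\sum_j(-1)^j\operatorname{tr}\big(\E(\wedge^j\alpha)\,\wedge^j\!\beta\big).$$
Let $\mathbf 1$ be the all-ones vector and $V=\mathbf 1^\perp$. Then $\wedge^j\mathbb C^n=\wedge^jV\oplus(\mathbf 1\wedge\wedge^{j-1}V)$. The representation $\wedge^jV$ of $S_n$ is irreducible for $0\le j\le n-1$ \cite[Proposition 3.12]{FultonHarris}, and its character at $\alpha$ is $[z^j]\det(I+z\alpha)/(1+z)=\chi_j$. By Schur's lemma, $\E(\wedge^j\alpha)$ acts on the two summands as the scalars $r_j$ and $r_{j-1}$, where $r_j=\chi_j/\binom{n-1}j$.

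Let $\beta_V$ be the orthogonal compression of $\beta$ to $V$. Put $D_V(z)=\det(I-z\beta_V)$ and $D(z)=\det(I-z\beta)=(1-z)^{\ell_3}(1-z^3)^t$. The two diagonal blocks of $(-1)^j\wedge^j\beta$ have traces $[z^j]D_V$ and $[z^j](D-D_V)$. Therefore
$$\E\det(I-\alpha\beta)=\sum_{j=0}^{n-1}r_j\,[z^{j+1}]\big(D-(1-z)D_V\big).$$
By Cramer's rule,
$$\frac{D_V(z)}{D(z)}=\frac1n\,\mathbf 1^{\mathsf T}(I-z\beta)\inv\mathbf 1=\frac1n\Big(\frac{n-2k_3}{1-z}+k_3(2+z)\Big).$$
Hence $D-(1-z)D_V=\frac{k_3}n\,z(1+z)D$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: parabolic}]
We estimate the sum in Lemma~\ref{lm: hooks} when $k_3\ge1$, $\ell_2\le2n^{1/2}$ and $\ell_3\le2n^{1/3}$. The two polynomials have degrees $n-1$ and $n-2k_3+1$, and both are palindromic up to sign. The term $j=0$ is equal to 1. The term $j=n-1$ vanishes unless $k_3=1$, in which case it is $\pm1$.

For $1\le j\le n-2$, let $i=\min(j,n-1-j)$, $y=\frac i{n-1-i}\le1$ and $R=y^{-i}(1+y)^{n-1}$. Up to sign, each of $\chi_j$ and $d_j$ is zero or a coefficient of index at most $i$. Write the first polynomial as $(1+z)^{\ell_2}(1-z)(1-z^2)^{k_2-1}$. Change all minus signs to plus signs in both polynomials, and evaluate them at $y^{1/2}$ and $y^{1/3}$ respectively. This gives
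$$|\chi_j|\le2R^{\frac12}e^{\ell_2y^{1/2}}\qquad\text{and}\qquad|d_j|\le2R^{\frac13}e^{\ell_3y^{1/3}}.$$
We have $y=\O(i/n)$ and $R\ge(\frac{n-1}i)^i$, and Stirling's formula gives $\binom{n-1}i\ge R/\sqrt{8i}$. So these terms contribute at most
$$\sum_{1\le i\le(n-1)/2}e^{\O(\sqrt i)}\Big(\frac i{n-1}\Big)^{i/6}=\O(n^{-\frac16}).$$
The probability in Lemma~\ref{lm: hooks} is thus $\frac{k_3}n(1+\O(n^{-1/6}))+\O(1/n)$, and this also holds if $k_3=0$. By Lemma~\ref{lm: model}(i), an element of $\pairs_n$ has no $ab$-cycle with probability $q_n\sim n^{-1/3}$.

The probability that it has no $ab$-cycle and is disconnected is at most
$$\sum_{1\le m\le n/2}q_{n-m}\,\frac{G_mG_{n-m}}{G_n}=o(n^{-\frac13}),$$
by Lemma~\ref{lm: model}(ii). With Proposition~\ref{prop: charact}, this proves the theorem for cyclically reduced subgroups. The general case follows from Lemma~\ref{lm: model}(iii).
\end{proof}

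\subsection{Almost malnormal subgroups of $\PSL$}

\begin{proof}[Proof of Theorem~\ref{thm: malnormal}]
In view of Lemma~\ref{lm: model}(iii), it is enough to bound from above the number of almost malnormal subgroups, and from below the number of cyclically reduced malnormal subgroups.

\smallskip\noindent\emph{Upper bound.} Number the vertices of the Stallings graph of an almost malnormal subgroup, in one of $n!$ ways, and delete the loops. We obtain a separated graph on $[n]$. Each separated graph arises at most $4n$ times, since it suffices to specify the root and the loops it carries. The number of sets of $b$-edges on $[n]$ with $N$ nodes is
$$\frac{n!}{N!}\,[z^n]\Big(z+z^2+\frac{z^3}3\Big)^N\le n!\,(3e)^n\,n^{-N}.$$
By Proposition~\ref{prop: upper}, there are at most $4n^2(3e)^nn^{n/12+2\epsilon n}$ almost malnormal subgroups of size $n$, for every small $\epsilon$ and all large $n$.

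\smallskip\noindent\emph{Lower bound.} Fix a small $\epsilon>0$, let $t$ be the largest even integer with $6t\le(1-\epsilon)n$, and let $\Gamma$ be one of the graphs of Proposition~\ref{prop: construction}. Since $(ab)^{L+1}$ labels no path, $\Gamma$ has an isolated $b$-edge. Complete it into a triangle with a new vertex $z$. Attach at $z$ a \emph{tail}: a path of new vertices, whose edges are labeled alternately $a$ and $b$, and which brings the number of vertices to $n$. Direct all the $b$-edges of the tail away from $z$, except for one edge $e$ in the middle. Put a loop with the missing letter at the last vertex. The resulting graph $\Gamma^+$ is cyclically reduced, has one loop, and determines $\Gamma$.

Consider a periodic bi-infinite reduced path in $\Gamma^+$, and the sequence of signs of its letters $b^{\pm1}$. Whenever the path enters the tail, it goes to the loop and comes back. The signs of this round trip are
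$$(+)^{c}\ (-)\ (+)^{c'}\ [\pm]\ (-)^{c'}\ (+)\ (-)^{c},$$
where $c,c'\ge\epsilon n/5>2L$, and the bracketed sign is present if the loop is a $b$-loop. Outside the round trips, there are at most $L+2$ consecutive signs $+$. It follows that the factor $(+)^{2L}(-)(+)^{2L}$ occurs exactly when its central sign is an outward crossing of $e$.

Suppose that a word of $\{ab,ab\inv\}^+$ labels cycles at two vertices of $\Gamma^+$, and repeat these cycles indefinitely. If neither path enters the tail, both lie in $\Gamma$, and they are equal by Proposition~\ref{prop: construction}. Otherwise, both cross $e$ at the same time and in the same direction, so they are equal again. By Proposition~\ref{prop: charact}, any choice of root in $\Gamma^+$ defines a malnormal subgroup. This gives $n^{n/12-\O(\epsilon n)}$ cyclically reduced malnormal subgroups of size $n$, and $\epsilon$ is arbitrarily small.
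\end{proof}

\subsection{Proof of Proposition~\ref{prop: upper}}\label{sec: upper}

For a partial matching $\sigma$ of $[n]$, let $\Gamma_\sigma$ be the partial graph with the given $b$-edges and with $a$-edges $\sigma$. Let $\mathcal F$ be the set of those $\sigma$ for which $\Gamma_\sigma$ is separated. We assume that $|\mathcal F|>n^{N+n/12+2\epsilon n}$ and derive a contradiction for large $n$. Define the constants
$$m=\lceil4/\epsilon\rceil,\qquad\gamma=\frac\epsilon{4m+7},\qquad k=\Big\lceil\frac1{\epsilon\gamma}\Big\rceil,$$
and let
$$\ell=\lfloor\gamma\log_2n\rfloor,\qquad\Lambda=2^\ell,\qquad M=\lceil n\Lambda^{-\epsilon/4}\rceil,\qquad\delta=M/n.$$
Up to constant factors, $\Lambda$ and $1/\delta$ are fixed positive powers of $n$. We write $f\lesssim g$ if $f\le(\log n)^Cg$ for all large $n$, with $C$ depending only on $\epsilon$.

The proof has four steps. We first reveal most edges of a random $\sigma\in\mathcal F$, so that the next edges to be revealed are almost independent. We then describe, by means of weights, paths which alternate between revealed stretches and unrevealed edges. Next we construct a well spread random pair of such paths with the same label. Finally, we show that too many of these pairs are present in $\Gamma_\sigma$ for Lemma~\ref{lm: forest} to hold.

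\paragraph{Revealing most of the edges}
Choose $\sigma\in\mathcal F$ with probability proportional to $n^{-\epsilon|\sigma|}$. The sum of these weights is at least $n^{N+n/12+3\epsilon n/2}$, and at most $2^nn^j$ matchings have at most $j$ edges. So, with probability $1-o(1)$, we have $|\sigma|\ge N+n/12+\epsilon n$, that is, $\psi(\Gamma_\sigma)\ge\epsilon n$.

Let $v_1,v_2,\dots$ be uniform in $[n]$, independent of each other and of $\sigma$. Let $\xi_i=(v_i,\sigma(v_i))$, where $\sigma(v)$ is the partner of $v$, or $v$ itself if $v$ is unmatched. The sequence $(\xi_i)$ is exchangeable, so the conditional entropies $h_i=\mathrm H(\xi_{i+1}\mid\xi_1,\dots,\xi_i)$ are non-increasing. They lie in $[0,2\log n]$. With $s_0=\lceil n\log\log n\rceil$, there is therefore $s\in[s_0,2s_0]$ such that
$$h_s-h_{s+2kM}\le\frac{2\log n}{\lfloor s_0/(2kM)\rfloor}\lesssim\delta.$$
Let $\xi=(\xi_1,\dots,\xi_s)$, and let $\nu$ be the law of $\xi_{s+1}$ given $\xi$.

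For $i=1,\dots,2kM$ in turn, draw $(\xi_{s+i},\zeta_i)$ from an optimal coupling of two laws: that of $\xi_{s+i}$ given $\xi_1,\dots,\xi_{s+i-1}$, and $\nu$. Then draw $\sigma$ given $\xi_1,\dots,\xi_{s+2kM}$. This does not change the joint law of $\sigma$ and the $\xi_i$, and given $\xi$ the $\zeta_i$ are independent with law $\nu$. At step $i$, the expected relative entropy of the two laws is $h_s-h_{s+i-1}$. Call $i$ an \emph{error} if $\zeta_i\ne\xi_{s+i}$. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq: errors}
\E(\text{number of errors})\lesssim M\delta^{\frac12}.
\end{equation}

Let $p(x,y)=\P(\{x,y\}\in\sigma\mid\xi)$ if $x,y$ are distinct and not among $v_1,\dots,v_s$, and $p(x,y)=0$ otherwise. The row and column sums of $p$ are at most 1, and $\nu(x,y)=p(x,y)/n$ whenever $p(x,y)>0$. Deleting such an edge $\{x,y\}$ keeps $\sigma$ in $\mathcal F$, does not change $\xi$, and multiplies the weight of $\sigma$ by $n^\epsilon$. Hence
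\begin{equation}\label{eq: small p}
p(x,y)\le n^{-\epsilon}.
\end{equation}
The \emph{revealed graph} consists of the $b$-edges and of the $a$-edges that appear in $\xi$.

\paragraph{Weighted routes}
The next lemma is the only place where the excess of $\Gamma_\sigma$ is used.

\begin{lemma}\label{lm: matrices}
There are a value of $\xi$, positive integers $\lambda_1,\dots,\lambda_k$ with sum at most $(2-6\epsilon)k\ell$, and non-negative $n\times n$ matrices $J_0,\dots,J_k,T_1,\dots,T_k$ with row and column sums at most 1, such that:
\begin{enumerate}
\item[(i)] given $\xi$, the expected number of errors is at most $M\delta^{1/4}$;
\item[(ii)] $J_j(x,y)\le p(x,y)$ and $T_j(x,y)\le1/\Lambda$ for all $j,x,y$;
\item[(iii)] if $T_j(x,y)>0$, some reduced word $w_j(x,y)$ of the form $b^{\pm1}a\cdots ab^{\pm1}$, with $\lambda_j$ letters $b^{\pm1}$, leads from $x$ to $y$ in the revealed graph;
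\item[(iv)] the sum of the entries of $J_0T_1J_1\cdots T_kJ_k$ is $\gtrsim n$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\psi(\Gamma_\sigma)\ge\epsilon n$, draw the path of Lemma~\ref{lm: walk} in $\Gamma_\sigma$, independently of the $v_i$. Given $\sigma$ and the path, none of the $x_j,x'_j$ is among $v_1,\dots,v_s$ with probability $(1-\frac{2k+2}n)^s\gtrsim1$. The $\O(\log n)$ other $a$-edges of the path are disjoint from these vertices. Conditionally on the previous event, each of them fails to be revealed with probability at most $(1-\frac2n)^s\le(\log n)^{-2}$. Finally, there are $\O(\ell^k)$ possibilities for the lengths of $w_1,\dots,w_k$.

So, for suitable $\lambda_1,\dots,\lambda_k$, the following event $\mathcal E$ has probability $\gtrsim1$: the path is defined, none of the $x_j,x'_j$ is among $v_1,\dots,v_s$, all its other $a$-edges are revealed, and each $w_j$ has $\lambda_j$ letters $b^{\pm1}$. We have $\P(\mathcal E\mid\xi)\ge\P(\mathcal E)/2$ with probability at least $\P(\mathcal E)/2$. By \eqref{eq: errors}, (i) fails with probability $\lesssim\delta^{1/4}$, which is smaller. Fix a value of $\xi$ satisfying (i) and $\P(\mathcal E\mid\xi)\ge\P(\mathcal E)/2$, and let $\Q=\P(\,\cdot\mid\xi,\mathcal E)$.

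Given $\sigma$, the path is independent of $\xi$. So, by Lemma~\ref{lm: walk}, every value of $x_j$ or $x'_j$ has $\Q$-probability $\lesssim1/n$, and
$$\Q(x_j=x,\ x'_j=y)\lesssim\frac{p(x,y)}n,\qquad\Q(x'_{j-1}=x,\ x_j=y)\lesssim\frac1{n\Lambda}.$$
Let $J_j(x,y)$ and $T_j(x,y)$ be these two probabilities multiplied by $n/\kappa$. If $\kappa$ is a large enough power of $\log n$, the row and column sums are at most 1 and (ii) holds. Property (iii) follows from the definition of $\mathcal E$.

For (iv), consider the Markov chain $(z_0,\dots,z_{2k+1})$ whose consecutive pairs have the same laws as those of $(x_0,x'_0,\dots,x_k,x'_k)$ under $\Q$. With probability at least $\frac12$, every $z_i$ takes a value whose probability is at least $1/((4k+4)n)$. The probability of a trajectory is a product of $2k+1$ probabilities of pairs, divided by $2k$ probabilities of single values. For the trajectories just described, it is therefore
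$$\lesssim\frac1n\,J_0(z_0,z_1)\,T_1(z_1,z_2)\cdots J_k(z_{2k},z_{2k+1}).$$
Summing over these trajectories gives (iv).
\end{proof}

From now on we condition on this value of $\xi$, and we fix the words $w_j(x,y)$. For $0\le i\le j\le k$, an \emph{$[i,j]$-route} is a sequence $(e_i,\dots,e_j)$ of ordered pairs $e_g=(x_g,x'_g)$ whose \emph{weight}
$$\prod_{g=i}^jJ_g(x_g,x'_g)\prod_{g=i+1}^jT_g(x'_{g-1},x_g)$$
is positive. Its \emph{signature} is $(x_i,w_{i+1},\dots,w_j,x'_j)$, where $w_g=w_g(x'_{g-1},x_g)$. Let
$$\theta_r=\Lambda^{-(2-\epsilon)r-3}.$$
An $[i,j]$-route is \emph{heavy} if the $[i,j]$-routes with the same signature have total weight greater than $\theta_{j-i}$, and \emph{light} otherwise. It is \emph{critical} if it is heavy and its restrictions to all proper subintervals of $[i,j]$ are light.

\begin{lemma}\label{lm: critical}
There are an interval $[i,j]$, of length $r=j-i>2m+2$, and a set $\mathcal R$ of critical $[i,j]$-routes with total weight $\gtrsim n$, such that for every signature occurring in $\mathcal R$, the routes of $\mathcal R$ with this signature have total weight $\gtrsim\theta_r$.
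\end{lemma}

\begin{proof}
The $[0,k]$-routes have at most $n^2\Lambda^{(2-6\epsilon)k}$ signatures. So the light ones have total weight at most $n^2\Lambda^{-5\epsilon k}\le1$, and the heavy ones have total weight $\gtrsim n$ by Lemma~\ref{lm: matrices}(iv). Every heavy route has a critical restriction. As row and column sums are at most 1, the extensions of a route to $[0,k]$ weigh together no more than the route itself. So, for some interval $[i,j]$ of length $r$, the critical $[i,j]$-routes have total weight $W\gtrsim n$.

All $[i,j]$-routes together weigh at most $n$, so the heavy ones have at most $n/\theta_r$ signatures. Discard the signatures whose critical routes weigh less than $\theta_rW/(2n)$. The remaining critical routes weigh at least $W/2$, and we take them as $\mathcal R$.

By \eqref{eq: small p}, the entries of $J_iT_{i+1}\cdots T_jJ_j$ are at most $n^{-\epsilon}$. Since there is a heavy route, $\theta_r<n^{-\epsilon}$. Hence $2r+3>\epsilon/\gamma=4m+7$.
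\end{proof}

\paragraph{Two routes with the same signature}
Shift the indices so that $[i,j]=[0,r]$. Choose $X=(e_0,\dots,e_r)$ in $\mathcal R$ with probability proportional to its weight. Then choose $Y=(f_0,\dots,f_r)$ in the same way among the routes of $\mathcal R$ with the signature of $X$. The law $\rho$ of $(X,Y)$ is symmetric in $X$ and $Y$. In the estimates below, $X_A=(e_j)_{j\in A}$ and $Y_B=(f_j)_{j\in B}$ are given arbitrary values.

If $A\subseteq[0,r]$ is non-empty, then
\begin{equation}\label{eq: X}
\rho(X_A)\lesssim\frac{\Lambda^{1-|A|}}n\prod_{j\in A}p(e_j).
\end{equation}
Indeed, sum the weights of all routes with the prescribed pairs. The parts before $\min A$ and after $\max A$ contribute at most 1. The part between consecutive elements $j<j'$ of $A$ contributes an entry of $T_{j+1}J_{j+1}\cdots T_{j'}$, which is at most $1/\Lambda$.

Now let $B\subseteq[0,r]$ be non-empty, and suppose that its complement consists of $q\ge1$ maximal intervals, of lengths $r_1,\dots,r_q\ge0$. Then
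\begin{equation}\label{eq: Y}
\rho(Y_B\mid X)\lesssim\Lambda^{(1-\epsilon)|B|-2(q-1)}\prod_{j\in B}p(f_j).
\end{equation}
To see this, recall that a path in the revealed graph is determined by its label and either of its ends. So $Y_B$ and the signature of $X$ determine the signatures of the restrictions of $Y$ to the $q$ intervals. These restrictions are light, because $Y$ is critical. The rest of the weight of $Y$ consists of the factors $J_j(f_j)$ for $j\in B$, and of $c=r-\sum_ir_i=|B|+q-1$ entries of the matrices $T_j$. By Lemma~\ref{lm: critical},
$$\rho(Y_B\mid X)\lesssim\frac{\theta_{r_1}\cdots\theta_{r_q}}{\theta_r}\,\Lambda^{-c}\prod_{j\in B}p(f_j)=\Lambda^{(1-\epsilon)c-3(q-1)}\prod_{j\in B}p(f_j),$$
which implies \eqref{eq: Y}.

Suppose that $|A|\ge|B|$. Then $\Lambda^{-|A|+(1-\epsilon)|B|}\le\Lambda^{-\epsilon|A|}\le\delta^{2(|A|+|B|)}$, so \eqref{eq: X} and \eqref{eq: Y} give
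\begin{equation}\label{eq: XY}
\rho(X_A,Y_B)\lesssim\frac{\Lambda^{3-2q}}n\ \delta^{2(|A|+|B|)}\prod_{j\in A}p(e_j)\prod_{j\in B}p(f_j).
\end{equation}

The \emph{slots} of a pair $\omega=(X,Y)$ are the $2(r-1)$ positions of $e_1,\dots,e_{r-1},f_1,\dots,f_{r-1}$. We write $\omega_\tau$ for the entry in slot $\tau$, and $\omega_S$ for the entries in a set $S$ of slots.

\begin{lemma}\label{lm: spread}
For every non-empty set $S$ of slots,
\begin{equation}\label{eq: spread1}
\rho(\omega_S)\lesssim\frac1M\prod_{\tau\in S}\delta p(\omega_\tau).
\end{equation}
If $S$ contains the slots of $e_1,\dots,e_m,f_1,\dots,f_m$, then
\begin{equation}\label{eq: spread2}
\rho(e_0,f_0,\omega_S)\lesssim\frac{p(e_0)p(f_0)}{n\Lambda}\prod_{\tau\in S}\delta p(\omega_\tau).
\end{equation}
The latter statement also holds when each index $j$ is replaced by $r-j$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sets of prescribed indices in $X$ and $Y$. By symmetry, we may assume that $|A|\ge|B|$. In \eqref{eq: spread1}, if $B$ is empty we use \eqref{eq: X} and $1/\Lambda\le\delta$. Otherwise $B$ contains neither $0$ nor $r$, so $q\ge2$ and we use \eqref{eq: XY}. In \eqref{eq: spread2} and its mirror image, $B$ contains exactly one of $0$ and $r$, so $q\ge1$. We then use \eqref{eq: XY} and $\delta^{|S|}\le\delta^{2m}=\O(\Lambda^{-2})$.
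\end{proof}

\paragraph{Realizing the pairs of routes}
Since $2(r-1)\le2k$, we can give each slot its own $M$ samples among $\zeta_1,\dots,\zeta_{2kM}$. Let $K_\tau(e)$ be the number of samples of slot $\tau$ equal to $e$. If $p(e)>0$, this is a binomial variable with mean $\delta p(e)\le1$. For $\omega$ in the support of $\rho$, let
$$Z(\omega)=\rho(\omega)\prod_\tau\frac{K_\tau(\omega_\tau)}{\delta p(\omega_\tau)}.$$
Different slots are independent, so $\E Z(\omega)=\rho(\omega)$ and
\begin{equation}\label{eq: total}
\E\sum_\omega Z(\omega)=1.
\end{equation}
Moreover $\E(K_\tau(e)^2)\le2\delta p(e)$, and $K_\tau(e)$ and $K_\tau(e')$ are negatively correlated if $e\ne e'$. So, if $S$ is the set of slots where $\omega$ and $\omega'$ agree,
\begin{equation}\label{eq: second}
\E\big(Z(\omega)Z(\omega')\big)\le\rho(\omega)\rho(\omega')\prod_{\tau\in S}\frac2{\delta p(\omega_\tau)}.
\end{equation}
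There are $\O(1)$ possible sets $S$. We now cover the pairs $\omega$ with $Z(\omega)>0$ by three classes, and show that each class contributes $o(1)$ to \eqref{eq: total}.

\smallskip\noindent\emph{Pairs with $e_1=f_1$.} Their contribution is $\rho(e_1=f_1)$. It is $\lesssim n^{-\epsilon}$, by \eqref{eq: small p} and by \eqref{eq: Y} with $B=\{1\}$.

\smallskip\noindent\emph{Pairs affected by an error.} Let $D_\tau$ be the set of values of the samples $\zeta_i$ of slot $\tau$ for which $i$ is an error. This class consists of the $\omega$ such that $\omega_\tau\in D_\tau$ for some $\tau$. Let $Z_\tau(e)$ be the sum of the $Z(\omega)$ with $\omega_\tau=e$. Apply \eqref{eq: second}, and sum over $\omega'$ for each $\omega$ and each $S\ni\tau$ by means of \eqref{eq: spread1}. This gives $\E\sum_eZ_\tau(e)^2\lesssim1/M$. By the Cauchy--Schwarz inequality and Lemma~\ref{lm: matrices}(i),
$$\E\sum_{e\in D_\tau}Z_\tau(e)\le\big(\E|D_\tau|\big)^{\frac12}\Big(\E\sum_eZ_\tau(e)^2\Big)^{\frac12}\lesssim\delta^{\frac18}.$$
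Summing over $\tau$, this class contributes $o(1)$.

\smallskip\noindent\emph{The remaining pairs.} Let $\omega$ be in neither class, with $Z(\omega)>0$, and write $e_j=(x_j,x'_j)$ and $f_j=(y_j,y'_j)$. The entry in each slot is one of the $\xi_{s+i}$, so it is an edge of $\sigma$. Hence the reduced word $w_1aw_2\cdots aw_r$, read from the common signature, leads from $(x'_0,y'_0)$ to $(x_r,y_r)$ in the separated graph $\Gamma_\sigma$. The two paths are distinct, since $e_1\ne f_1$. As $r>2m$, Lemma~\ref{lm: forest}(ii) shows that
\begin{itemize}
\item $w_1a\cdots w_ma$ is a prefix of $\pi(x'_0,y'_0)$, or
\item $(aw_{r-m+1}\cdots aw_r)\inv$ is a prefix of $\pi(x_r,y_r)$.
\end{itemize}
Consider the first case. The lengths of the $w_j$ are fixed, so $e_1,\dots,e_m,f_1,\dots,f_m$ are determined by $\sigma$ and $(e_0,f_0)$. Let $Z^*(e,f)$ be the sum of the $Z(\omega)$ over the pairs in this case with $(e_0,f_0)=(e,f)$. Any two pairs in this sum agree in the slots of $e_1,\dots,e_m,f_1,\dots,f_m$. So $Z^*(e,f)^2$ is at most the sum of $Z(\omega)Z(\omega')$ over all $\omega,\omega'$ that begin with $(e,f)$ and agree in these slots. By \eqref{eq: second} and \eqref{eq: spread2},
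$$\E\sum_{e,f}\frac{Z^*(e,f)^2}{p(e)p(f)}\lesssim\frac1{n\Lambda}.$$
Here $e$ and $f$ range over the pairs in the support of $p$ that have the same first vertex, because $X$ and $Y$ have the same signature. Thus $\sum_{e,f}p(e)p(f)\le n$, and the Cauchy--Schwarz inequality gives
$$\E\sum_{e,f}Z^*(e,f)\lesssim\Lambda^{-\frac12}.$$
The second case is treated in the same way, using the mirror image of \eqref{eq: spread2} and the fact that $e_r$ and $f_r$ have the same second vertex.

\smallskip

The three classes contribute $o(1)$ in total, which contradicts \eqref{eq: total}. This proves Proposition~\ref{prop: upper}, and completes the proof of Theorem~\ref{thm: malnormal}. \qed

\end{document}
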